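\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathscr N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title[Contractive projections on $H^p(\T^d)$, $0<p<1$]{The structure of contractive projections on Hardy spaces of the polydisc $(0<p<1)$}
\author{Claude}
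\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure of all contractive projections on $H^p(\T^d)$ for $0<p<1$ and every finite $d$. Such a projection acts as the identity in some of the variables and has finite rank in the others. Its range is $H^p(\T^J)\otimes F$, where $\dim F$ is bounded in terms of $p$ and $d$. In particular, the only contractive projections that fix the constants are the $2^d$ operators that set some of the variables equal to zero; for $d=1$ this was conjectured by Fu, Guo and Li. The factor $F$ need not be one-dimensional. For $p$ close to $1$, we construct contractive projections of rank $n$ on $H^p(\T^{3n})$, and a $1$-complemented subspace isomorphic to $\ell^2$ in the Hardy space of Dirichlet series.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The contractive projection problem for Hardy spaces}

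A \emph{contractive projection} on a quasi-Banach space is a nonzero linear operator $P$ with $P^2=P$ and $\|Px\|\le\|x\|$ for all $x$. Its range is said to be \emph{$1$-complemented}. Let $H^p(\T^d)$ be the closure of the analytic polynomials in $L^p(\T^d)$. Our subject is the following question.

\begin{problem}
What are the contractive projections on $H^p(\T^d)$?
\end{problem}

For $p\ge1$, $p\neq2$, the main known results are these.
\begin{itemize}
\item On $L^p$ of a probability space, $p<\infty$, contractive projections are essentially weighted conditional expectations, by R. G. Douglas \cite{Do} and T. And\^o \cite{An}.
\item On $H^p(\T)$, $p<\infty$, a contractive projection of finite rank has rank one, by F. Lancien, B. Randrianantoanina and E. Ricard \cite{LRR}. Those of infinite rank were described by X. Fu, K. Guo and D. Li \cite{FGL1} in terms of inner functions.
\item On $H^p(\T^d)$, O. F. Brevig, J. Ortega-Cerd\`a and K. Seip found all contractive idempotent coefficient multipliers \cite{BOS}, and studied the orthogonal projections of rank one that are contractive \cite{BOS2}.
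\end{itemize}
We know of no earlier structure theorem for arbitrary contractive projections on $H^p(\T^d)$ with $d\ge2$ and $p\ne2$. We prove one for $0<p<1$.

\subsection{The theorems of And\^o and Fu--Guo--Li}

Contractive projections are much rarer when $p<1$.

\begin{thmA}[And\^o \cite{An}]
For $0<p<1$, the identity is the only contractive projection on $L^p$ of a probability space that fixes $\one$.
\end{thmA}

The closest work to ours is the following result on Hardy spaces.

\begin{thmB}[Fu, Guo and Li \cite{FGL2}]
Let $0<p<1$.
\begin{enumerate}
\item A contractive projection on $H^p(\T)$ that fixes $\one$ and maps every monomial to a bounded function is the identity or $f\mapsto f(0)$.
\item For $1\le d\le\infty$, a nonzero idempotent coefficient multiplier is contractive on $H^p(\T^d)$ exactly when it sets some of the variables equal to zero.
\end{enumerate}
\end{thmB}

They conjectured that the boundedness hypothesis in (1) is superfluous. Their proof rests on A. B. Aleksandrov's description \cite{Al} of the conditional expectations that preserve $H^1(\T)$, and no such description is available on the polydisc. A second difficulty in several variables is the lack of an inner--outer factorization. The functions dominated by a given element of the range need not be dense, so variational identities need not determine the projection.

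Projections of rank one correspond to linear functionals that attain their norm. For these in one variable, see \cite{BS,BSo}.

\subsection{Main results}

For $J\subseteq\{1,\dots,d\}$ we write points of $\D^d$ as $(a,w)\in\D^J\times\D^{J^c}$, and we put $H^p(\T^\emptyset)=\C$. A family $(P_a)_{a\in\D^J}$ of operators on $H^p(\T^{J^c})$ is \emph{holomorphic} if $(P_ak)(w)$ is holomorphic in $(a,w)$ for every $k$.

\begin{theorem}\label{main}
Let $0<p<1$ and $1\le d<\infty$. An operator $P$ on $H^p(\T^d)$ is a contractive projection if and only if there are a set $J\subseteq\{1,\dots,d\}$, a nonzero finite-dimensional subspace $F\subseteq H^p(\T^{J^c})$, and a holomorphic family $(P_a)_{a\in\D^J}$ of contractive projections of $H^p(\T^{J^c})$ onto $F$ such that
\begin{equation}\label{form}
(Pf)(a,\cdot)=P_a\big(f(a,\cdot)\big),\qquad f\in H^p(\T^d),\ a\in\D^J .
\end{equation}
In this case
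\[
\Ran P=H^p(\T^J)\otimes F\qquad\text{and}\qquad \dim F\le N(p,d),
\]
where $N(p,d)$ depends only on $p$ and $d$.
\end{theorem}

This solves the problem up to projections of bounded finite rank. For projections that fix the constants the answer is explicit, and it includes the conjecture of \cite{FGL2} as the case $d=1$.

\begin{corollary}\label{cor}
Let $0<p<1$ and $1\le d<\infty$.
\begin{enumerate}
\item The contractive projections on $H^p(\T^d)$ with $P\one=\one$ are the $2^d$ operators $(Pf)(a,w)=f(a,0)$.
\item $H^p(\T^d)$ has no monotone Schauder basis and no monotone finite-dimensional decomposition.
\end{enumerate}
\end{corollary}

In view of \cite{LRR} and Theorem B, one might expect that $\dim F=1$ always. This is false.

\begin{theorem}\label{example}
There is an absolute constant $p_0<1$ with the following property. For $p_0<p<1$ and $1\le n\le\infty$, the orthogonal projection onto the closed span of
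\[
\ell_k=z_{3k-2}+z_{3k-1}+z_{3k}\qquad(k\in\mathbb N,\ k\le n)
\]
extends to a contractive projection on $H^p(\T^{3n})$.
\end{theorem}

Thus $N(p,d)\ge\lfloor d/3\rfloor$ for these $p$, and Theorem \ref{main} fails for $d=\infty$. We do not list the projections of finite rank, and we do not know whether the family $(P_a)$ can be nonconstant.

The proof of Theorem \ref{main} studies the algebra $\M$ of multipliers of $\Ran P$. Section 2 shows that $P$ is contractive on each fibre of $\M$. Section 3 shows that this strongly restricts the conditional measures on the fibres. In Section 4 we deduce that $\M$ is trivial or contains a coordinate function. This is the main step, and it takes the place of Aleksandrov's theorem. Section 5 completes the proof, and Section 6 proves Theorem \ref{example}.

\medskip
\noindent{\bf Notation.} Haar measure on any torus is denoted by $m$, and area measure by $dA$. We identify $f\in H^p(\T^d)$ with a holomorphic function on $\D^d$, and recall that $f\neq0$ almost everywhere unless $f=0$; see \cite{Ru}. The polydisc algebra is $A(\D^d)$. We put
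\[
K(z)=\frac{1+z}{1-z},\qquad \tau_c(z)=\frac{z-c}{1-\bar cz},\qquad \tau_a=(\tau_{a_1},\dots,\tau_{a_d})\quad(a\in\D^d).
\]

\section{Conditional expectations and localization}

In Sections 2--5 we assume that $0<p<1$ and $d<\infty$. We fix a contractive projection $P$ on $H^p=H^p(\T^d)$ and put
\[
Y=\Ran P,\qquad \M=\{u\in H^\infty:uY\subseteq Y\}.
\]
Then $\M$ is a closed unital algebra. Let $\Sigma_Y$ be the $\sigma$-algebra generated by the quotients of nonzero elements of $Y$, and let $\Sigma_\M$ be the one generated by $\M$. For a unit vector $g\in Y$, put $d\mu_g=|g|^p\,dm$. Let $\E$ be conditional expectation given $\Sigma_Y$ with respect to $\mu_g$. On $L^\infty$ it does not depend on $g$, since the density between two of these measures is $\Sigma_Y$-measurable.

\begin{lemma}\label{var}
Let $0\neq y\in Y$ and $f\in H^p$. If $\int|f|^2|y|^{p-2}dm<\infty$, then
\[
\int|Pf|^2|y|^{p-2}dm<\infty\qquad\text{and}\qquad \int|y|^{p-2}\bar y\,(f-Pf)\,dm=0 .
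\]
\end{lemma}

\begin{proof}
Assume $\|y\|_p=1$. We have
\begin{equation}\label{taylor}
\big||1+s|^p-1-p\re s\big|\le C|s|^2,\qquad s\in\C .
\end{equation}
The function $\theta(t)=\int_\T|1+t\zeta|^pdm(\zeta)-1$ satisfies $0\le\theta(t)\le Ct^2$, and $\theta(t)/t^2\to p^2/4$ as $t\to0$. Averaging the inequality $\|y+t\zeta Pf\|_p^p\le\|y+t\zeta f\|_p^p$ over $\zeta\in\T$ gives
\[
\int\theta(t|Pf/y|)\,d\mu_y\le\int\theta(t|f/y|)\,d\mu_y .
\]
Divide by $t^2$ and apply Fatou's lemma to obtain the first assertion.

Thus $r=(f-Pf)/y\in L^2(\mu_y)$. Contractivity gives $\int|1+sr|^pd\mu_y\ge1$ for all $s\in\C$, and \eqref{taylor} forces $\int r\,d\mu_y=0$.
\end{proof}

The next proof adapts two arguments used for $p\ge1$ in \cite{FGL1}: a Fourier uniqueness argument, related to the equimeasurability theorem of Plotkin and Rudin \cite{Ru76}, and a power trick.

\begin{proposition}\label{ce}
Let $g\in Y$ be a unit vector.
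\begin{enumerate}
\item If $h\in L^\infty$ and $gh\in H^p$, then $P(gh)=g\,\E h$.
\item $\E(H^\infty)=\M=H^\infty\cap L^\infty(\Sigma_Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{var}, $r=h-P(gh)/g$ lies in $L^2(\mu_g)$. We must show that $\E r=0$. Fix $y\in Y$ and put $v=y/g$. Since $p-2>-2$, Fubini's theorem gives $\int|r|^2|v-c|^{p-2}d\mu_g<\infty$ for almost every $c\in\C$. Lemma \ref{var}, applied to $y-cg$ and $gr\in\ker P$, yields
\[
\int k(v-c)\,r\,d\mu_g=0\quad\text{for a.e. }c,\qquad k(\zeta)=|\zeta|^{p-2}\bar\zeta .
\]
So $k*\nu=0$, where $\nu$ is the finite measure $v_*(r\mu_g)$ on $\C$.

The kernel $k=\frac2p\,\partial|\zeta|^p$ lies in $L^1+L^\infty$. Away from the origin its Fourier transform is a nonzero multiple of $\bar\xi|\xi|^{-p-2}$. Convolving with functions whose Fourier transforms lie in $C_c^\infty(\C\setminus\{0\})$, we find that $\hat\nu$ vanishes off the origin. Hence $\nu=0$, and in particular $\int e^{i\re(y/g)}r\,d\mu_g=0$ for all $y\in Y$. These exponentials form a multiplicative group that generates $\Sigma_Y$, so $\E r=0$.

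(2) Let $h\in H^\infty$ and $v=\E h$. If $gv^n\in Y$, then $gv^{n+1}=P(gv^nh)\in Y$ by (1). So $f_n=gv^n\in H^p$ for all $n$, and $\|f_n\|_p\le\|h\|_\infty^n$. The identity $f_ng^{n-1}=f_1^n$ persists in $\D^d$. Letting $n\to\infty$, we get $|f_1|\le\|h\|_\infty|g|$ in $\D^d$, and hence $v\in H^\infty$.

If $u\in H^\infty$ is $\Sigma_Y$-measurable, then $P(uy)=uy$ for every $y\in Y$ by (1), so $u\in\M$. Conversely, every $u\in\M$ equals $ug/g$. It is therefore $\Sigma_Y$-measurable, and $u=\E u$.
\end{proof}

The following localization principle is a version of Theorem A, and it depends on $p<1$. It holds for every $f\in H^p$, which compensates for the possible lack of density of $gH^\infty$.

\begin{proposition}\label{local}
For all $f\in H^p$ and $B\in\Sigma_\M$,
\[
\int_B|Pf|^p\,dm\le\int_B|f|^p\,dm .
\]
\end{proposition}

\begin{proof}
Let $\mathscr B$ be the class of sets for which the inequality holds for all $f$. It contains $\T^d$ and is closed under monotone limits and disjoint unions.

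Let $B\in\mathscr B$, and let $u\in\M$ satisfy $\re u\neq0$ almost everywhere. Put $y_n=e^{nu}g\in Y$, where $0\ne g\in Y$. Then
\[
\int_B\big(|Pf+y_n|^p-|y_n|^p\big)dm\le\int_B\big(|f+y_n|^p-|y_n|^p\big)dm .
\]
The integrand on the right is dominated by $|f|^p$. It tends to $|f|^p$ where $\re u<0$ and, because $p<1$, to $0$ where $\re u>0$. The same holds on the left with $Pf$. Thus $B\cap\{\re u<0\}\in\mathscr B$.

For arbitrary $u\in\M$, apply this to $u+\eps$ and $-u-\eps$, and let $\eps\downarrow0$ outside a countable set. We find that $B\cap\{\re u<0\}$ and $B\cap\{\re u\ge0\}$ belong to $\mathscr B$. Hence $\mathscr B$ contains the algebra generated by the sets $\{\re u<0\}$, and the monotone class theorem finishes the proof.
\end{proof}

We call a probability measure $\sigma$ on $\T^d$ \emph{admissible} if
\[
\Big|\int h\,d\sigma\Big|^p\le\int|h|^p\,d\sigma,\qquad h\in A(\D^d).
\]
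Marginals of admissible measures are admissible, and so are their images under automorphisms of $\D^d$.

Fix a unit vector $g\in Y$, and let $(\mu_x)_{x\in\T^d}$ be a regular conditional distribution of $\mu_g$ given $\Sigma_\M$.

\begin{corollary}\label{fibres}
For almost every $x$, the measure $\mu_x$ is admissible and $\int z_j\,d\mu_x=(\E z_j)(x)$. If $u\in\M$, then for almost every $x$ the dilations $u(r\,\cdot)$ converge $\mu_x$-almost everywhere to the constant $u(x)$ as $r\to1$.
\end{corollary}

\begin{proof}
Let $h$ be a polynomial. Since $\Sigma_\M\subseteq\Sigma_Y$ and $\E h\in\M$, we have $\E h(x)=\int h\,d\mu_x$ almost everywhere. Proposition \ref{local} with $f=gh$ gives $|\E h(x)|^p\le\int|h|^pd\mu_x$ almost everywhere. Now use a countable dense set of polynomials. The last statement follows by disintegrating the almost everywhere convergence $u(r\,\cdot)\to u$.
\end{proof}

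\section{Admissible measures}

For $p\ge1$ every probability measure would be admissible. We show that for $p<1$ an admissible measure on the circle is a point mass or is dominated by a multiple of a Poisson kernel.

\begin{lemma}\label{circle}
There is a constant $C_p$ such that every admissible measure $\sigma$ on $\T$ whose mean $b=\int z\,d\sigma$ lies in $\D$ satisfies $(\tau_b)_*\sigma\le C_p\,m$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $p$. Put $\kappa=p/(2-p)<1$. If $h\in A(\D)$ and $\int h\,d\sigma=0$, then for $s\in\C$
\[
1\le\int|1+sh|^pd\sigma=1+\frac{p^2}4|s|^2\!\int|h|^2d\sigma-\frac{p(2-p)}4\re\Big(s^2\!\int h^2d\sigma\Big)+O(|s|^3).
\]
This gives an inequality of Helson--Szeg\H{o} type:
\begin{equation}\label{angle}
\Big|\int h^2d\sigma\Big|\le\kappa\int|h|^2d\sigma .
\end{equation}

Define $\Psi$ and $f:\D\to\D$ by
\[
\Psi(w)=\int K(wz)\,d\sigma(z)=K(wf(w)).
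\]
With $h=z/(1-wz)$ and $G=\int h\,d\sigma$ we have $f=G/(1+wG)$. Using $|1+wh|=|h|$ on $\T$, one finds
\[
f'(w)=\frac{\int(h-G)^2d\sigma}{(1+wG)^2},\qquad
\frac{1-|f(w)|^2}{1-|w|^2}=\frac{\int|h-G|^2d\sigma}{|1+wG|^2}.
\]
By \eqref{angle}, $f$ is $\kappa$-Lipschitz for the hyperbolic distance $\rho$, which we normalize by $\rho(0,r)=\log K(r)$. The same formula for $f$ gives
\begin{equation}\label{mean}
\int\tau_a\,d\sigma=\tau_a(f(\bar a)),\qquad a\in\D .
\end{equation}

\emph{The case $b=0$.} Here $|f(w)|\le|w|$. Fix $\xi\in\T$ and put $w_t=(1-t)\xi$ and $U_t=\re\Psi(w_t)$. Let $0<t\le s\le1$ and $x=|f(w_s)|\le|w_s|$. Then
\[
\rho\big(w_tf(w_t),w_sf(w_s)\big)\le\kappa\rho(w_t,w_s)+\rho(x,x^2)\le\kappa\log(s/t)+\log4 .
\]
By Harnack's inequality, $U_s/U_t$ and $U_t/U_s$ are at most $4(s/t)^\kappa$. In particular $U_t\le4t^{-\kappa}$, since $U_1=1$.

If $|1-w_tz|\le s$, then $|1-w_sz|\le2s$. Therefore
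\[
\sigma\{|1-w_tz|\le s\}\le4sU_s\le16\,s\,(s/t)^\kappa U_t .
\]
The outer inequality also holds for $s>1$, because $1\le4t^{-\kappa}U_t$. Choose $q$ with $(1+\kappa)/2<q<1$. Then $q>p$, so the admissibility inequality holds with exponent $q$. Since $|1-w_tz|\ge t$, we obtain
\[
|\Psi'(w_t)|^q=\Big|\int\frac{2z\,d\sigma}{(1-w_tz)^2}\Big|^q\le2\int\frac{d\sigma}{|1-w_tz|^{2q}}\le Ct^{1-2q}U_t .
\]
Consequently
\[
\frac{|\Psi'(w_t)|}{\re\Psi(w_t)}\le\frac Ct\,(tU_t)^{1/q-1}\le Ct^{-1+(1-\kappa)(1/q-1)} .
\]
The right side is integrable on $(0,1)$. So $\Psi(\D)$ lies in a fixed hyperbolic ball about $1$ in the right half-plane. It follows that $\sigma\le Cm$ and, by the maximum principle, that $|f|\le r_p<1$.

\emph{The general case.} The contraction $a\mapsto f(\bar a)$ has a fixed point $b_0$; this is the conformal barycentre of Douady and Earle \cite{DE}. By \eqref{mean}, $\sigma_0=(\tau_{b_0})_*\sigma$ has mean zero, so $\sigma_0\le Cm$. Let $f_0$ be the function associated with $\sigma_0$. Applying \eqref{mean} to $\sigma_0$ with $a=-b_0$ gives $|\tau_{b_0}(b)|=|f_0(-\bar b_0)|\le r_p$. Hence $\tau_b\circ\tau_{b_0}^{-1}$ distorts $m$ by a bounded factor.
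\end{proof}

Let $\NN$ be the set of admissible measures on $\T^d$ whose one-dimensional marginals are all at most $C_p\,m$. It is invariant under rotations and permutations of the variables. Its members may be singular, but they behave in some respects like $m$.

\begin{lemma}\label{compact}
Let $\sigma_n\in\NN$, and let $h_n$ lie in the unit ball of $A(\D^d)$.
\begin{enumerate}
\item If $h_n$ tends locally uniformly in $\D^d$ to a constant $c$, then $\int h_n\,d\sigma_n\to c$.
\item If $\int h_n\,d\sigma_n\to1$, then $h_n(0)\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $c=0$. Fix $M$, and choose a continuous partition of unity on $\T$ by $M$ functions whose supports have measure at most $2/M$. Their Fej\'er means $\theta_k$ of a large order $N$ satisfy $\sum\theta_k=1$ and $\int|\theta_k|^pdm\le3/M$, and each $z^N\theta_k$ is analytic. For $\sigma\in\NN$ and $h\in A(\D^d)$, admissibility gives
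\[
\Big|\int z_j^Nh\,d\sigma\Big|\le\sum_{k=1}^M\Big(\int|\theta_k(z_j)h|^pd\sigma\Big)^{1/p}\le(3C_p)^{1/p}M^{1-1/p}\|h\|_\infty .
\]
Taking de la Vall\'ee-Poussin means in each variable, write
\[
h_n=q_n+\sum_jz_j^Nh_{n,j},\qquad h_{n,j}\in A(\D^d),\quad\|h_{n,j}\|_\infty\le4^d .
\]
The polynomials $q_n$ have bounded degree, and their coefficients tend to $0$. Thus $\limsup|\int h_n\,d\sigma_n|\le CM^{1-1/p}$. Let $M\to\infty$.

(2) Put $g_n=(1+h_n)/2$. If the conclusion fails, then $\sup|g_n(0)|<1$ along a subsequence. Since $|1-g_n|^2\le2\re(1-g_n)$, we have $\int|1-g_n|\,d\sigma_n\to0$. Choose $k_n\to\infty$ so slowly that $\int g_n^{k_n}d\sigma_n\to1$. By the Schwarz--Pick lemma, $g_n^{k_n}\to0$ locally uniformly along the subsequence. This contradicts (1).
\end{proof}

The real part of $\sum t_jK(z_j)$ vanishes almost everywhere on $\T^d$. The next lemma shows that this property is stable, even when tested on the singular measures in $\NN$.

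\begin{lemma}\label{stable}
Let $t_j\ge0$ and $\sum t_j=1$. Suppose that $\Psi_n\in A(\D^d)$, that $\re\Psi_n\ge0$, and that $\Psi_n\to\sum_jt_jK(z_j)$ locally uniformly. Then for any $\sigma_n\in\NN$ and $\delta>0$,
\[
\sigma_n\{\re\Psi_n>\delta\}\to0 .
\]
\end{lemma}

\begin{proof}
Fix $0<\eps<1$. Choose a trigonometric polynomial $\psi(\xi)=\psi_0+2\sum_{k\ge1}\psi_k\re\xi^k$ with real coefficients such that
\[
2|1-\xi|\le\psi(\xi)\le2|1-\xi|+\eps\qquad(\xi\in\T).
\]
For a holomorphic function $\Psi=\sum_kc_kz_j^k$, with $c_k$ independent of $z_j$, define
\[
T_j\Psi=(2-z_j-z_j^{-1})\Psi+c_0z_j^{-1}+(c_0-c_1)z_j+\sum_{k\ge0}\psi_kc_k .
\]
The linear operator $T_j$ preserves $A(\D^d)$ and is continuous for locally uniform convergence.

Suppose that $\Psi\in A(\D^d)$ and $\re\Psi\ge0$. Fix the other variables on the torus, and let $\nu$ be the positive measure $\re\Psi\,dm(z_j)$. For $z_j\in\T$,
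\[
\re T_j\Psi=|1-z_j|^2\re\Psi+\re\big((2\re c_0-c_1)z_j\big)+\int\psi\,d\nu .
\]
Moreover $|2\re c_0-c_1|=2|\int(1-\bar\xi)\,d\nu(\xi)|\le\int\psi\,d\nu$. Hence $\re T_j\Psi\ge|1-z_j|^2\re\Psi$ on $\T^d$. By iteration, $\widetilde\Psi_n=T_1\cdots T_d\Psi_n$ satisfies
\[
\re\widetilde\Psi_n\ge W\re\Psi_n\quad\text{on }\T^d,\qquad W=\prod_j|1-z_j|^2 .
\]

A direct computation gives $T_jK(z_j)=\psi(1)$, and $T_jR=(2+\psi_0)R$ if $R$ does not depend on $z_j$. Therefore $\widetilde\Psi_n$ tends locally uniformly to the constant $\psi(1)(2+\psi_0)^{d-1}\le7^d\eps$. Lemma \ref{compact}(1), applied to $(1+\widetilde\Psi_n)^{-1}$, now yields
\[
\liminf_n\int\frac{d\sigma_n}{1+W\re\Psi_n}\ge\frac1{1+7^d\eps}.
\]
As $\eps$ is arbitrary, $\sigma_n\{W\re\Psi_n>\delta\}\to0$ for every $\delta>0$. The bound on the marginals makes $\sigma_n\{W<\eta\}$ uniformly small for small $\eta$, and the lemma follows.
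\end{proof}

\section{The multiplier algebra of the range}

The aim of this section is the following result.

\begin{theorem}\label{coordinate}
If $\M\ne\C$, then $\M$ contains one of the coordinate functions.
\end{theorem}

For a holomorphic $u:\D^d\to\D$ and $a\in\D^d$, put $u_a=\tau_{u(a)}\circ u\circ\tau_a^{-1}$. We call $a$ a \emph{level point} of $u$ if there are $\sigma\in\NN$ and $h_k\in A(\D^d)$ with $\|h_k\|_\infty<1$ such that
\[
h_k\to u_a\ \text{ locally uniformly},\qquad h_k\to0\ \text{ in $\sigma$-measure}.
\]
Informally, the level set of $u$ through $a$ carries an admissible measure centred near $a$. The notion is invariant under automorphisms of $\D^d$ and of $\D$, since these change $u_a$ only by rotations and permutations.

A set $D\subseteq V\subseteq\D^d$ is \emph{dominating for $V$} if $\sup_D|h|=\sup_V|h|$ for all $h\in H^\infty$.

\begin{proposition}\label{retraction}
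Suppose that $\M$ contains no coordinate function. Put $\phi_j=\E z_j$ and $\Phi=(\phi_1,\dots,\phi_d)$. Then $\Phi$ is a holomorphic retraction of $\D^d$, and $u\circ\Phi=u$ for all $u\in\M$. Moreover, $V=\Phi(\D^d)$ has a dominating subset whose points are level points of every $\phi_j$.
\end{proposition}

\begin{proof}
We have $\E|z_j-\phi_j|^2=1-|\phi_j|^2$. If $|\phi_j|=1$ on a set of positive measure, then $z_j=\phi_j$ on that set, and so $z_j=\phi_j\in\M$. This is excluded. Hence $\Phi$ maps $\D^d$, and also almost every point of $\T^d$, into $\D^d$. For $h\in H^\infty$, the function $h\circ\Phi$ therefore has boundary values $h(\Phi(x))$, and it belongs to $\M$ by Proposition \ref{ce}(2). By Corollary \ref{fibres} and Lemma \ref{circle},
\[
\sigma_x:=(\tau_{\Phi(x)})_*\mu_x\in\NN\quad\text{for almost every }x .
\]

Apply Lemma \ref{compact}(2) to the measures $\sigma_x$ and the functions $v(r\,\cdot)\circ\tau_{\Phi(x)}^{-1}$, and let $r\to1$. We find that for every $\eps>0$ there is $\delta>0$ such that, for each $v$ in the unit ball of $\M$ and almost every $x$,
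\begin{equation}\label{harnack}
|1-v(x)|<\delta\quad\Longrightarrow\quad|1-v(\Phi(x))|<\eps .
\end{equation}

Let $u\in\M$, and suppose that $v=u\circ\Phi-u\ne0$. After multiplying $u$ by a scalar, we may assume that $\|v\|_\infty=1$ and that $1$ is in the essential range of $v$. Each function $v\circ\Phi^k$, where $\Phi^k$ is the $k$th iterate, lies in the unit ball of $\M$. Given $n$, repeated use of \eqref{harnack} produces a set of positive measure on which $\re v\circ\Phi^k>1/2$ for $0\le k<n$. On this set $\re(u\circ\Phi^n-u)>n/2$, which is impossible for $n>4\|u\|_\infty$. Thus $u\circ\Phi=u$. Taking $u=\phi_j$ shows that $\Phi\circ\Phi=\Phi$.

It follows that $\Phi(\Phi(x))=\Phi(x)$ for almost every $x\in\T^d$. For such $x$ the point $a=\Phi(x)$ lies in $V$, and $\phi_j(a)=\phi_j(x)$. By Corollary \ref{fibres}, for almost every $x$ the measure $\sigma_x$ and the functions $\tau_{\phi_j(a)}\circ\phi_j(r\,\cdot)\circ\tau_a^{-1}$ show that $a$ is a level point of $\phi_j$. These points form a dominating set, because
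\[
\sup_V|h|=\|h\circ\Phi\|_\infty=\operatorname*{ess\,sup}_{x\in\T^d}|h(\Phi(x))| .\qedhere
\]
\end{proof}

We shall show that no nonconstant retraction has this last property. We use the classification of retracts.

\begin{thmC}[Heath and Suffridge \cite{HS}]
After a permutation of the coordinates, the range of a holomorphic retraction of $\D^d$ is the graph of a holomorphic map $\D^k\to\D^{d-k}$ for some $0\le k\le d$.
\end{thmC}

For $S\subseteq\{1,\dots,d\}$, let $(c\one_S,w)$ be the point whose coordinates in $S$ equal $c$ and whose other coordinates form $w\in\D^{S^c}$. The next lemma concerns left inverses of the diagonal. In two variables these are described in \cite{AM}, and that description underlies the proof.

\begin{lemma}\label{blowup}
Let $u:\D^d\to\D$ be holomorphic. Suppose that $u(c\one_S,w)=c$ for all $c$ and $w$, and that $t_j=\partial_ju(0)>0$ for $j\in S$. Then there is a bounded zero-free holomorphic function $v$ on $\D\times\D^{S^c}$ with the following property. If $a_n=(c_n\one_S,w_n)$ satisfies $-\bar c_n\to\omega\in\T$ and $\inf_n|v(c_n,w_n)|>0$, then
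\[
K\big(\omega\,u_{a_n}(\bar\omega z)\big)\to\sum_{j\in S}t_jK(z_j)\quad\text{locally uniformly.}
\]
\end{lemma}

\begin{proof}
If $S$ is a singleton, then $u$ is a coordinate function and we take $v=1$. So assume $|S|\ge2$.

At $a=(c\one_S,w)$ we have $\sum_{j\in S}\partial_ju(a)=1$, while the Schwarz--Pick lemma gives $\sum_{j\in S}|\partial_ju(a)|\le1$. So these derivatives are nonnegative. Being holomorphic in $(c,w)$, they are constant and equal to $t_j\in(0,1)$. It follows that $u_a$ satisfies the hypotheses on $u$, with the same numbers $t_j$.

For any function $u$ satisfying these hypotheses and any $j\in S$, put
\[
\omega_j(u)=\frac{\partial_j^2u(0)}{2t_j(1-t_j)} .
\]
Let $G(z,\zeta)$ be obtained from $u$ by setting $z_j=z$, $z_i=\zeta$ for $i\in S\setminus\{j\}$, and $w=0$. Since $G(\zeta,\zeta)=\zeta$ and $\partial_1G(\zeta,\zeta)=t_j$,
\[
G(z,\zeta)=t_jz+(1-t_j)\zeta+\omega_j(u)\,t_j(1-t_j)(z-\zeta)^2+\cdots .
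\]
For $(z,\zeta)\in\T^2$, write $G(\lambda z,\lambda\zeta)=b_1\lambda+b_2\lambda^2+\cdots$. By the Schwarz--Pick lemma,
\[
|b_2|\le1-|b_1|^2=t_j(1-t_j)|z-\zeta|^2,
\]
and in the case of equality $b_1$ and $b_2$ determine this function of $\lambda$. Thus $|\omega_j(u)|\le1$, and if $\omega_j(u)=1$ then $G$ is uniquely determined. Comparing Taylor expansions identifies it:
\begin{equation}\label{extreme}
\omega_j(u)=1\quad\Longrightarrow\quad K(G(z,\zeta))=t_jK(z)+(1-t_j)K(\zeta).
\end{equation}

Define holomorphic functions $q_j(c,w)=\partial_j^2u(c\one_S,w)/(2t_j(1-t_j))$. The chain rule gives
\begin{equation}\label{chain}
\omega_j(u_a)=(1-|c|^2)\,q_j(c,w)-\bar c .
\end{equation}
The inequality $|\omega_j(u_a)|\le1$ reads $(1-|c|^2)|q_j|^2\le1+2\re(cq_j)$, so $\re(1+cq_j)\ge1/2$. We take
\[
v=\prod_{j\in S}(1+cq_j)^{-1}.
\]

Along a sequence as in the statement, each $q_j(c_n,w_n)$ is bounded. Hence $\omega_j(u_{a_n})\to\omega$ by \eqref{chain}. Any subsequential limit $u_*$ of $\omega\,u_{a_n}(\bar\omega z)$ therefore satisfies the hypotheses on $u$, and $\omega_j(u_*)=1$ for all $j\in S$.

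Put $\Psi=K\circ u_*$ and regard it as a function of $z_j$, with the other variables $z'$ as parameters. Its Herglotz measure has mass $\beta_j(z')=\lim_{r\to1}\Psi(r,z')/K(r)$ at the point $1$. As a locally bounded limit of holomorphic functions, $\beta_j$ is holomorphic. It is real, hence constant, and $\beta_j(0)=t_j$ by \eqref{extreme}. Removing these masses one variable at a time, we see that $\Psi-\sum_{j\in S}t_jK(z_j)$ has nonnegative real part. It vanishes at the origin, so it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coordinate}]
Suppose that $\M\neq\C$ contains no coordinate function. Proposition \ref{retraction} provides a nonconstant retraction $\Phi$ onto $V$, and a dominating set $D\subseteq V$ of level points of all its components. These properties survive conjugation by automorphisms of $\D^d$. By Theorem C we may thus assume that $0\in V$ and that $V$ is a graph over the first $k\ge1$ coordinates.

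Let $u$ be the first component of $\Phi$, and let $\gamma(\zeta)$ be the point of $V$ above $(\zeta,0,\dots,0)$. Then $u(\gamma(\zeta))=\zeta$, so
\[
\sum_j\partial_ju(0)\gamma_j'(0)=1,\qquad\text{while}\qquad\sum_j|\partial_ju(0)|\le1,\quad|\gamma_j'(0)|\le1 .
\]
Put $S=\{j:\partial_ju(0)\ne0\}$. After rotating coordinates other than the first, we have $\gamma_j'(0)=1$ and $t_j=\partial_ju(0)>0$ for $j\in S$, and $\sum_{j\in S}t_j=1$.

A holomorphic map $\varphi:\D\times\D^n\to\D$ with $\partial_1\varphi(0)=1$ is the first coordinate function. Indeed, $\partial_1\varphi(0,\cdot)\equiv1$ by the maximum principle, and then the Schwarz lemma applies. Using this for the graph map and for $u(c\one_S,w)$, we obtain
\[
z_j=z_1\ \text{ on }V\quad(j\in S),\qquad u(c\one_S,w)=c .
\]

Let $v$ be given by Lemma \ref{blowup}, and view it as the function $v(z_1,z_{S^c})$ on $\D^d$. For every $n$,
\[
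\sup_D|z_1^nv|=\sup_V|z_1^nv|\ge\sup_{\zeta\in\D}|\zeta^nv(\gamma(\zeta))|=\|v\circ\gamma\|_\infty>0 .
\]
So there are points $a_n=(c_n\one_S,w_n)\in D$ with $|c_n|\to1$ and $\inf|v(c_n,w_n)|>0$. Pass to a subsequence along which $-\bar c_n\to\omega$.

Each $a_n$ is a level point of $u$. Hence there are $\sigma_n\in\NN$ and $h_n\in A(\D^d)$, with $\|h_n\|_\infty<1$, such that $h_n-u_{a_n}\to0$ locally uniformly and $\sigma_n\{|h_n|>1/n\}<1/n$. Put $\Psi_n(z)=K(\omega h_n(\bar\omega z))$, and rotate $\sigma_n$ accordingly. By Lemma \ref{blowup}, $\Psi_n\to\sum_{j\in S}t_jK(z_j)$ locally uniformly. But $\sigma_n\{\re\Psi_n>1/2\}\to1$, which contradicts Lemma \ref{stable}.
\end{proof}

\section{Contractive projections on $H^p(\T^d)$, $0<p<1$}

We first treat the case of a trivial multiplier algebra. The norm in the proof is that of the Banach envelope of $H^p$; compare \cite{DRS}.

\begin{proposition}\label{finite}
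If $\M=\C$, then $\dim Y\le N(p,d)$.
\end{proposition}

\begin{proof}
Constants in this proof depend only on $p$ and $d$. By Proposition \ref{ce}, every unit vector $y\in Y$ satisfies $P(hy)=(\int h\,d\mu_y)\,y$ for $h\in H^\infty$, and the integral does not depend on $y$. So the measures $\mu_y$ are admissible and have a common mean $b\in\D^d$. Conjugate $P$ by the surjective isometry
\[
f\mapsto(f\circ\tau_b^{-1})\prod_j\big((\tau_{b_j}^{-1})'(z_j)\big)^{1/p}.
\]
By Lemma \ref{circle}, we may then assume that $\mu_y\in\NN$ for every unit vector $y\in Y$. Subharmonicity in the variable $z_j$ gives
\begin{equation}\label{slice}
\big\|y|_{z_j=c}\big\|_{H^p(\T^{d-1})}^p\le C_p\|y\|_p^p,\qquad y\in Y,\ c\in\D .
\end{equation}

Put $d\nu(a)=\prod_j(1-|a_j|^2)^{1/p-2}dA(a_j)$, a finite measure on $\D^d$, and $\|f\|_*=\int|f|\,d\nu$. The Hardy--Littlewood inequality $\|f\|_*\le C\|f\|_p$ holds for $d=1$ \cite[Theorem 5.11]{Du}. It extends to every $d$ by iteration and Minkowski's inequality. Applying it in $d-1$ variables and using \eqref{slice}, we get
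\begin{equation}\label{tail}
\int_{\D^d\setminus r\D^d}|y|\,d\nu\le C(1-r)^{1/p-1}\|y\|_p,\qquad y\in Y .
\end{equation}

The functions $k_a(z)=\prod_j(1-|a_j|^2)^{1/p}(1-\bar a_jz_j)^{-2/p}$ are unit vectors of $H^p$. For every bounded linear functional $\Lambda$ on $H^p$,
\[
\Lambda(f)=c_{p,d}\int f(a)\,\Lambda(k_a)\,d\nu(a).
\]
For monomials this is the weighted Bergman reproducing formula, and both sides are continuous on $H^p$. Take $\Lambda(f)=(Pf)(z)$ and $f=y\in Y$, and integrate the absolute value over $z\notin r\D^d$. By \eqref{tail}, applied to $Pk_a$,
\[
\int_{\D^d\setminus r\D^d}|y|\,d\nu\le C(1-r)^{1/p-1}\|y\|_* .
\]
Fix $r=r(p,d)$ so that the right side is at most $\frac12\|y\|_*$.

If $y$ vanishes to order $n$ at the origin, the Schwarz lemma on $\frac{1+r}2\D^d$ gives
\[
\tfrac12\|y\|_*\le\int_{r\D^d}|y|\,d\nu\le C\Big(\frac{2r}{1+r}\Big)^n\|y\|_* .
\]
For a suitable $n=n(p,d)$ this forces $y=0$. Hence $\dim Y\le n^d$.
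\end{proof}

We may take $N(p,d)$ to be increasing in $d$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be a contractive projection. Put $J=\{j:z_j\in\M\}$ and $X=H^p(\T^{J^c})$, and regard $X$ as a subspace of $H^p$. By Proposition \ref{local}, for each $f\in H^p$,
\begin{equation}\label{fibrewise}
\|(Pf)(z,\cdot)\|_p\le\|f(z,\cdot)\|_p\quad\text{for almost every }z\in\T^J .
\end{equation}
Apply this to $(z_j-c)f$, where $j\in J$ and $c$ runs through a countable dense subset of $\C$. Letting $c\to z_j$ at each point $z$ shows that $P(z_jf)=z_jPf$.

For $a\in\D^J$ and $k\in X$, define $P_ak=(Pk)(a,\cdot)$. This is a holomorphic family. If $m_a$ is the Poisson measure of $a$ on $\T^J$, then subharmonicity and \eqref{fibrewise} give
\begin{equation}\label{poisson}
\|P_ak\|_p^p\le\int\|(Pk)(z,\cdot)\|_p^p\,dm_a(z)\le\|k\|_p^p .
\end{equation}
Since $P$ commutes with $z_j$ for $j\in J$, formula \eqref{form} holds for polynomials, and hence for all $f$. It implies that $P_a^2=P_a$.

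We claim that $\Ran P_a=F:=Y\cap X$ for every $a$. Clearly $P_a$ fixes $F$. Conversely, let $P_ak=k$. Then equality holds throughout \eqref{poisson}. So for almost every $w\in\T^{J^c}$ the function $h=(Pk)(\cdot,w)$ satisfies $|h(a)|^p=\int|h|^pdm_a$. Since
\[
|h(a)|^p\le\Big(\int|h|^{p/2}dm_a\Big)^2\le\int|h|^pdm_a,
\]
we have $|h|=|h(a)|$ almost everywhere, and $h$ is constant by the maximum principle. Thus $Pk=k$, which proves the claim. By \eqref{form}, $F\ne\{0\}$ and
\begin{equation}\label{range}
Y=\{f\in H^p:f(a,\cdot)\in F\text{ for all }a\in\D^J\}.
\end{equation}

If $J^c$ is empty, then $F=\C$. Otherwise, $z_jF\subseteq F$ with $j\in J^c$ would give $z_j\in\M$ by \eqref{range}, contrary to the definition of $J$. Theorem \ref{coordinate}, applied to $P_0$, shows that the multiplier algebra of $F$ is $\C$. Proposition \ref{finite} gives $\dim F\le N(p,d)$, and \eqref{range} becomes $Y=H^p(\T^J)\otimes F$.

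For the converse, let $F$ and $(P_a)$ be as in the statement. For a polynomial $f$, formula \eqref{form} defines an element of $H^\infty(\T^J)\otimes F$, and
\[
\int\|(Pf)(rz,\cdot)\|_p^p\,dm(z)\le\int\|f(rz,\cdot)\|_p^p\,dm(z)\le\|f\|_p^p,\qquad r<1 .
\]
So $P$ extends to a contraction on $H^p$, still given by \eqref{form}. It is a projection onto $H^p(\T^J)\otimes F$. Finally, any multiplier of the finite-dimensional space $F$ has an eigenvector and is therefore constant. So the bound on $\dim F$ holds for every such representation, by Proposition \ref{finite}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The operators listed are contractive by subharmonicity. Conversely, if $P\one=\one$ then $\one\in F$. The multiplier algebra of $F$ is trivial, so Proposition \ref{ce}, applied to $P_a$ with $g=\one$, gives $P_ah=\int h\,dm=h(0)$ for every polynomial $h$.

(2) A contractive projection of finite rank has $J=\emptyset$, and so has rank at most $N(p,d)$. The partial sum projections of a monotone basis or decomposition would violate this bound.
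\end{proof}

\section{Contractive projections of higher finite rank}

In this section $9/10\le p<1$ and $\eps=1-p$. The letters $c$ and $C$ denote positive absolute constants. We need a coefficient estimate in one variable that is uniform as $p\to1$. As in \cite{BS}, the proof passes to $H^2$ by factorization.

\begin{lemma}\label{coeff}
Let $h=\alpha+(1+\beta)\zeta+\gamma\zeta^2+\cdots$ be a nonzero element of $H^p(\T)$. Put $s=|\alpha|+|\beta|+|\gamma|$ and $\eta=|\im\beta|+|\gamma-\bar\alpha|$. Then
\[
\|h\|_p^p\ge1+p\re\beta+\frac{c\,\eta^2}{(1+s)^2}-C\eps s^2 .
\]
\end{lemma}

\begin{proof}
Put $b=1+\beta$ and $L=\|h\|_p$. Then $|\alpha|,|b|,|\gamma|\le CL$. We first prove that
\begin{equation}\label{homog}
L-\re b\ge\big(c\,\eta^2-C\eps|\alpha|^2\big)/L .
\end{equation}
Since $\im\beta=\im b$, this is homogeneous in $h$, and we may take $L=1$. It is then trivial if $\re b\le1/2$, so assume $\re b>1/2$.

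Write $h=IO$ with $I$ inner and $O=\exp\sum_k\lambda_k\zeta^k$ outer, where $\lambda_0=\int\log|h|\,dm\le0$. By Cauchy's estimate, $|h|\ge1/4$ at some point of modulus $1/2$. Together with $\int\log^+|h|\,dm\le1/p$, this gives $\int|\log|h||\,dm\le C$. Hence $|\lambda_k|\le C$ for all $k$.

The functions $H=O^{p/2}$ and $G=IH$ are unit vectors of $H^2$. With $\kappa=e^{-\eps\lambda_0}\in[1,C]$, the first three coefficients of $GH=hO^{-\eps}$ are
\[
\tilde\alpha=\kappa\alpha,\qquad\tilde b=\kappa(b-\eps\lambda_1\alpha),\qquad\tilde\gamma=\kappa(\gamma-\eps\lambda_1b+R),\quad|R|\le C\eps|\alpha| .
\]
Put $\Delta=1-\re\tilde b=\frac12\|G-\zeta\bar H\|_2^2$. The mean of $G-\zeta\bar H$ is $G(0)-\overline{H'(0)}$. Here $H(0)\ge c$, $G(0)=\tilde\alpha/H(0)$ and $H'(0)=p\lambda_1H(0)/2$. Therefore
\[
|\lambda_1|\le C\big(|\alpha|+\sqrt\Delta\big).
\]
Next, $\bar\zeta GH-|H|^2=\bar\zeta H(G-\zeta\bar H)$, so $\|\im(\bar\zeta GH)\|_1\le\sqrt{2\Delta}$. Taking the Fourier coefficients of index $0$ and $1$ gives $|\im\tilde b|+|\tilde\gamma-\overline{\tilde\alpha}|\le C\sqrt\Delta$. It follows that
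\[
\eta\le C\big(\sqrt\Delta+\eps|\alpha|\big).
\]
Finally, $\kappa\ge1$ gives $\Delta\le1-\re b+C\eps|\alpha|(|\alpha|+\sqrt\Delta)$, whence $\Delta\le2(1-\re b)+C\eps|\alpha|^2$. This proves \eqref{homog}.

We return to general $L$ and claim that
\[
L\ge x_0:=1+\re\beta+\frac{c\,\eta^2}{(1+s)^2}-C\eps s^2,\qquad\text{with }c\le1 .
\]
If $L\ge2+s$, this is clear because $\eta\le s$. If $L\le2+s$, it follows from \eqref{homog} and the bound $|\alpha|^2/L\le Cs^2$. For that bound, use $L\ge c|b|$ when $s\le1/2$, and $|\alpha|\le L$ when $s>1/2$.

The number $x=\max(x_0,0)$ satisfies $|x-1|\le Cs$. Since $x^\eps\le1+\eps(x-1)$, we have
\[
L^p\ge x^p\ge\frac{x}{1+\eps(x-1)}\ge1+p(x-1)-\eps(x-1)^2,
\]
and the lemma follows.
\end{proof}

We shall also use the Khintchine inequality for homogeneous analytic polynomials of degree at most two: for each $0<q<\infty$, their $L^q$ and $L^2$ norms are comparable, with constants independent of the number of variables \cite{Ba}.

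\begin{proof}[Proof of Theorem \ref{example}]
Let $Q$ be the orthogonal projection in the statement. Let $f=a+f_1+f_2+\cdots$ be the homogeneous expansion of a polynomial, and write $y=Qf$ and $f_1=y+r$. We must show that $\|f\|_p\ge\|y\|_p$. We may assume that $\|y\|_2=1$ and $\|f\|_p\le1$. Put
\[
\delta=|a|+\|r\|_2+\|f_2\|_2 .
\]
The coefficient bounds on the slices $\zeta\mapsto f(\zeta z)$, together with the Khintchine inequality, give $\delta\le C$.

We first check that $y$ is rarely small. Write $y=\sum_k\beta_k\ell_k=\sum_jy_jz_j$, so that $3\sum|\beta_k|^2=1$ and $|y_j|^2\le1/3$. The Bessel function satisfies $|J_0(t)|\le(1+ct^2)^{-1/4}$. So the characteristic function of $y$ obeys
\[
|\varphi(\xi)|=\prod_k\big|J_0(|\beta_k\xi|)\big|^3\le(1+c|\xi|^2/3)^{-3/4},\qquad\xi\in\C .
\]
As $11/8<3/2$, we obtain
\begin{equation}\label{negative}
\int|y|^{-11/8}dm=C\int_\C|\xi|^{11/8-2}\varphi(\xi)\,dA(\xi)\le C .
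\end{equation}

Apply Lemma \ref{coeff} to $h(\zeta)=f(\zeta z)/y(z)$, multiply by $|y(z)|^p$, and integrate in $z$. With
\[
U=|a|+|r|+|f_2|,\qquad W=|\im(r\bar y)|+|f_2\bar y-\bar ay|,
\]
the result is
\begin{equation}\label{integrated}
\|f\|_p^p-\|y\|_p^p\ge p\re\!\int|y|^{p-2}\bar yr\,dm+c\!\int\frac{W^2\,dm}{(|y|+U)^{4-p}}-C\eps\!\int|y|^{p-2}U^2dm .
\end{equation}

The first integral is zero. Indeed, $\int|y|^{p-2}\bar yz_j\,dm$ is the same for the three indices $j$ of a block, by symmetry, and the coefficients of $r$ sum to zero over each block. The last integral is at most $\||y|^{p-2}\|_{5/4}\|U\|_{10}^2\le C\delta^2$, by \eqref{negative}.

For the middle integral we show that $\|W\|_2\ge c\delta$. Write $r=\sum r_jz_j$. Since $r\perp y$,
\[
\|r\bar y-\bar ry\|_2^2\ge\sum_{i\ne j}|r_i\bar y_j-y_i\bar r_j|^2\ge2\|r\|_2^2-4\sum_j|r_jy_j|^2\ge\tfrac23\|r\|_2^2 .
\]
Keeping only the monomials $z_iz_j\bar z_k$ with $k\notin\{i,j\}$ gives
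\[
\|f_2\bar y-\bar ay\|_2^2\ge\tfrac13\|f_2\|_2^2 .
\]
Also $|a|\le\|f_2\bar y-\bar ay\|_2+\|f_2\|_4\|y\|_4\le C\|W\|_2$. Thus $\|W\|_2\ge c\delta$.

By the H\"older and Khintchine inequalities, $\|W\|_4\le C\delta$, and hence $\|W\|_1\ge c\delta$. Since $\int(|y|+U)^{4-p}dm\le C$, the Cauchy--Schwarz inequality shows that the middle integral in \eqref{integrated} is at least $c\delta^2$. Therefore
\[
\|f\|_p^p-\|y\|_p^p\ge(c-C\eps)\,\delta^2,
\]
which is nonnegative when $\eps$ is smaller than an absolute constant.
\end{proof}

For $n=\infty$, the range of $Q$ is isomorphic to $\ell^2$ by the Khintchine inequality, and no coordinate function multiplies it into itself. So Theorem \ref{main} has no direct analogue on $\T^\infty$.

The Bohr transform identifies $H^p(\T^\infty)$ isometrically with the Hardy space $\mathscr H^p$ of Dirichlet series \cite{Ba}. In that language the case $n=\infty$ reads as follows.

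\begin{corollary}
Let $p_0<p<1$, and let $q_1<q_2<\cdots$ be the prime numbers. The closed span of the Dirichlet polynomials $q_{3k-2}^{-s}+q_{3k-1}^{-s}+q_{3k}^{-s}$, $k\ge1$, is $1$-complemented in $\mathscr H^p$ and is isomorphic to $\ell^2$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AM} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Grad. Stud. Math. 44, Amer. Math. Soc., 2002.

\bibitem{Al} A. B. Aleksandrov, Measurable partitions of the circumference induced by inner functions, Zap. Nauchn. Sem. LOMI 149 (1986), 103--106.

\bibitem{An} T. And\^o, Contractive projections in $L_p$ spaces, Pacific J. Math. 17 (1966), 391--405.

\bibitem{Ba} F. Bayart, Hardy spaces of Dirichlet series and their composition operators, Monatsh. Math. 136 (2002), 203--236.

\bibitem{BOS} O. F. Brevig, J. Ortega-Cerd\`a and K. Seip, Idempotent Fourier multipliers acting contractively on $H^p$ spaces, Geom. Funct. Anal. 31 (2021), 1377--1413.

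\bibitem{BOS2} O. F. Brevig, J. Ortega-Cerd\`a and K. Seip, Hilbert points in Hardy spaces, arXiv:2106.07532.

\bibitem{BS} O. F. Brevig and E. Saksman, Coefficient estimates for $H^p$ spaces with $0<p<1$, Proc. Amer. Math. Soc. 148 (2020), 3911--3924.

\bibitem{BSo} O. F. Brevig and \O. S\o vik, Extremals for linear functionals on $H^p$ are outer when $0<p<1$, arXiv:2610.21788.

\bibitem{DE} A. Douady and C. J. Earle, Conformally natural extension of homeomorphisms of the circle, Acta Math. 157 (1986), 23--48.

\bibitem{Do} R. G. Douglas, Contractive projections on an $\mathcal L_1$ space, Pacific J. Math. 15 (1965), 443--462.

\bibitem{Du} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, 1970.

\bibitem{DRS} P. L. Duren, B. W. Romberg and A. L. Shields, Linear functionals on $H^p$ spaces with $0<p<1$, J. Reine Angew. Math. 238 (1969), 32--60.

\bibitem{FGL1} X. Fu, K. Guo and D. Li, Extension of contractive projections, arXiv:2412.14808.

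\bibitem{FGL2} X. Fu, K. Guo and D. Li, Contractive projections, conditional expectations, and idempotent coefficient multipliers on $H^p$ spaces $(0<p<1)$, arXiv:2503.06615.

\bibitem{HS} L. F. Heath and T. J. Suffridge, Holomorphic retracts in complex $n$-space, Illinois J. Math. 25 (1981), 125--135.

\bibitem{LRR} F. Lancien, B. Randrianantoanina and E. Ricard, On contractive projections in Hardy spaces, Studia Math. 171 (2005), 93--102.

\bibitem{Ru} W. Rudin, \emph{Function Theory in Polydiscs}, Benjamin, 1969.

\bibitem{Ru76} W. Rudin, $L^p$-isometries and equimeasurability, Indiana Univ. Math. J. 25 (1976), 215--228.

\end{thebibliography}

\end{document}
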